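# A short proof of global existence and scattering for the mass-subcritical NLS with finite pseudo-conformal energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo, Shen and Yang proved global existence and scattering for the three-dimensional defocusing mass-subcritical NLS, for two classes of scale-critical data with $xu_0\in L^2$ and possibly infinite mass. We give one short proof of both theorems. Every weighted norm is controlled by a single $L^2$ estimate for the difference between a solution and its Galilean boost. The solution is then obtained as a limit of classical solutions.

## 1. Introduction

Consider
$$
i\partial_tu+\tfrac12\Delta u=F(u):=|u|^pu\quad\text{on }\mathbb R\times\mathbb R^3,\qquad u(0)=u_0 .
$$
Put $S(t)=e^{it\Delta/2}$ and $\sigma=\frac2p-\frac32$, so that the scaling index is $s_c=-\sigma$. Let $\mathcal F\dot H^s$ be the space with norm $\|\varphi\|_{(s)}=\||x|^s\varphi\|_2$. We treat two cases together:

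- **(A)** $1\le p<\frac43$ and $X=\mathcal F\dot H^\sigma\cap\mathcal F\dot H^1$.
- **(B)** $p_*<p<\frac43$ and $X=\{\varphi\in\dot H^{-\sigma}\cap\mathcal F\dot H^1:\varphi\text{ radial}\}$, where $p_*=\frac{\sqrt{41}-1}{5}=1.080\ldots$

A *solution* on an interval $I$ is a function $u(t)=S(t)f(t)$ whose *profile* $f$ belongs to $C(I;X)$ and satisfies
$$
f(t)-f(\tau)=-i\int_\tau^tS(-t')F(u(t'))\,dt'\quad\text{in }\mathcal S'\qquad\text{whenever }[\tau,t]\subset I\setminus\{0\}. \tag{1.1}
$$
The integral makes sense because $u$ is locally bounded in $L^6$ for $t\neq0$; see (2.2). No auxiliary space-time norm is assumed to be finite.

**Theorem.** *In either case, for every $u_0\in X$ there is a unique solution $u$ on $\mathbb R$ with $u(0)=u_0$. It scatters in $X$: there are $u_\pm\in X$ such that, for some $\eta=\eta(p)>0$,*
$$
\|S(-t)u(t)-u_\pm\|_X=O(|t|^{-\eta})\qquad(t\to\pm\infty).
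$$
*In case (B), $u$ is also the only solution of Duhamel's equation with datum $u_0$, radial or not, in $L^k_{\rm loc}(\mathbb R;L^{p+2})$, where $k=\frac{2p(p+2)}{4-p}$.*

### Previous results

For data in $\Sigma=H^1\cap\mathcal F\dot H^1$, global existence and the pseudo-conformal law are due to Ginibre and Velo [GV]. Scattering in $\Sigma$ was proved for $p>1$ by Tsutsumi [T]. For $p=1$, see Cazenave–Weissler [CW] and Nakanishi–Ozawa [NO].

Data in $X$ may have infinite mass and energy. Local well-posedness is known in $\mathcal F\dot H^\sigma$ [M] and in radial $\dot H^{-\sigma}$ [H, GW]. Killip, Masaki, Murphy and Visan [KMMV] showed that an a priori bound on the profile in $\mathcal F\dot H^\sigma$ implies scattering. Global existence was proved for compactly supported radial data in $\dot H^{-\sigma}$, for a range of $p$, in [BDSW], and for radial data in $\mathcal F\dot H^{1/2}$ with $p=1$ in [SW].

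The best previous result for $X$ is due to Guo, Shen and Yang [GSY, Theorems 1.5 and 1.7]. They proved global existence, uniqueness and scattering in case (A), and in case (B) for $p\ge\gamma_1=1.155\ldots$ Theirs is the only proof I know of.

### What is new

The main contribution is a simpler proof. In [GSY] the two cases are treated separately. Each requires a contraction argument at $t=0$, a second one away from $t=0$, a continuation argument, persistence of the critical regularity, and global critical space-time bounds. Here both cases follow from three steps:

1. Comparing solutions with their Galilean boosts gives one $L^2$ inequality that controls all the weights $|x|^s$, $0<s\le1$, at once (Section 3).
2. This gives Lipschitz stability in $X$, which yields both uniqueness and the convergence of approximating solutions (Section 4).
3. The same inequality, started at one well-chosen time, gives a uniform rate of scattering for the approximations (Section 5).

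We run no fixed-point argument. We do not use the pseudo-conformal transform, the fractional chain rule or its version for differences, endpoint Strichartz estimates, or inhomogeneous radial Strichartz estimates. The only nonlinear result we quote is classical global existence in $\Sigma$, with its pseudo-conformal law.

The proof also gives the larger range $p>p_*$ in (B), a rate of scattering, and uniqueness for profiles in $C(\mathbb R;X)$ without any auxiliary norm. The separate local results of [GSY, Theorems 1.1 and 1.3] are neither used nor reproved.

Several ideas come from earlier work. Besov-type norms adapted to $x+it\nabla$ appear in [GOV, NO]. The treatment of large times is a quantitative form of the endpoint arguments in [CW, NO]. The use of the supercritical norm $\mathcal F\dot H^1$ away from $t=0$ is from [SW, GSY]. Proving uniqueness by restarting at a time $\tau\downarrow0$ is a device from the parabolic theory [BC].

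## 2. Standard facts

By the symmetry $u(t)\mapsto\overline{u(-t)}$, we consider only $t\ge0$. Implicit constants depend only on the exponents, and never on the time interval. Lorentz spaces carry equivalent norms that satisfy the triangle inequality.

Put $\delta=\frac32-\frac3{p+2}\in(0,1)$, and let $k$ be as in the Theorem. Then
$$
\frac1k=\frac{\delta+\sigma}2=\frac{1-\delta}p\le\frac12,\qquad
\delta-\sigma=\frac{(p-1)(3p+4)}{p(p+2)}\ge0. \tag{2.1}
$$

By Hardy's inequality, $\Sigma$ embeds in $X$ (take radial functions in case (B)). Schwartz functions are dense in $X$: cut off near $0$ and $\infty$ and mollify. In case (B) this is done on the Fourier side, where Hardy's inequality controls the cutoff errors.

**Decay.** Let $M_t=e^{i|x|^2/2t}$. Since $|S(t)\varphi(x)|=t^{-3/2}|\widehat{M_t\varphi}(x/t)|$, Sobolev's inequality gives
$$
t^s\|S(t)\varphi\|_r=\|\widehat{M_t\varphi}\|_r\lesssim\|\varphi\|_{(s)},\qquad s=\tfrac32-\tfrac3r\in[0,1]. \tag{2.2}
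$$

**Strichartz estimates.** For $\tau\in I$ write $\Gamma H(t)=\int_\tau^tS(-t')H(t')\,dt'$. Let $2<q<\infty$, $\frac2q+\frac3\rho=\frac32$ and $Z=L^{q,2}(I;L^\rho)$. Then
$$
\|S(t)\varphi\|_Z\lesssim\|\varphi\|_2,\qquad
\|S(t)\Gamma H\|_Z+\sup_I\|\Gamma H\|_2\lesssim\|H\|_{L^{q',2}(I;L^{\rho'})}. \tag{2.3}
$$
This is the usual non-endpoint $TT^*$ argument, using O'Neil's inequality $L^{q/2,\infty}*L^{q',2}\subset L^{q,2}$; see [O, NO].

For $p>1$ we also have (cf. [CW])
$$
\|S(t)\Gamma H\|_{L^k(I;L^{p+2})}+\sup_I\|\Gamma H\|_{\dot H^{-\sigma}}
\lesssim\|H\|_{L^{k/(p+1)}(I;L^{(p+2)/(p+1)})}. \tag{2.4}
$$
To see this, define $m\in(2,\infty)$ by $2/m=\delta-\sigma$, so that $m'=k/(p+1)$. The first bound follows from the dispersive estimate, because convolution with $|t|^{-\delta}$ maps $L^{m'}$ to $L^k$. The second is dual to $\|S(t)\psi\|_{L^mL^{p+2}}\lesssim\|\psi\|_{\dot H^\sigma}$, which follows from (2.3) and Sobolev's inequality.

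**The radial estimate.** In case (B),
$$
\|S(t)\varphi\|_{L^k(\mathbb R;L^{p+2})}\lesssim\|\varphi\|_{\dot H^{-\sigma}}\qquad(\varphi\text{ radial}). \tag{2.5}
$$
Indeed, by [GW, Theorem 1.5(b)] and Littlewood–Paley summation, the free flow maps radial $\dot H^{3/2-2/q-3/r}$ into $L^qL^r$ when $2\le q,r<\infty$ and $\frac2q+\frac5r<\frac52$. For $(q,r)=(k,p+2)$ this condition reads $5p^2+2p-8>0$, that is, $p>p_*$.

**Classical solutions** ([GV]; [C, §§6.1, 6.5, 7.2]). A datum in $\Sigma$ gives a solution $u\in C(\mathbb R;\Sigma)$, which is radial if the datum is. It satisfies the pseudo-conformal law. Put $\alpha=2-\frac{3p}2>0$. Since $\|(x+it\nabla)u\|_2=\|f\|_{(1)}$, this law can be written for $t>0$ as
$$
E(t):=\frac{\|f(t)\|_{(1)}^2}{4t^{\alpha}}+\frac{t^{3p/2}}{p+2}\|u(t)\|_{p+2}^{p+2},\qquad
E'(t)=-\frac{\alpha\,\|f(t)\|_{(1)}^2}{4t^{\alpha+1}}. \tag{2.6}
$$

The following observation shows that the $X$ norm controls $E$ at positive times.

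**Lemma 1.** *If $t\ge a>0$, then $\|S(t)\varphi\|_{p+2}\le C(a)\|\varphi\|_X$.*

*Proof.* In case (A), use (2.2) and $\sigma\le\delta\le1$. In case (B), let $t'\in[1,2]$. Then
$$
|M_t-M_{t'}|\le C(a)\min(|x|^2,1)\le C(a)|x|^{1-\delta}.
$$
The identity in (2.2) and Sobolev's inequality therefore give
$$
t^\delta\|S(t)\varphi\|_{p+2}\le 2\|S(t')\varphi\|_{p+2}+C(a)\|\varphi\|_{(1)}.
$$
Average over $t'$ and use (2.5). ∎

## 3. Comparing a solution with its Galilean boosts

From now on, $u,v$ are solutions with profiles $f,g$, and
$$
w=u-v,\qquad z=f-g .
$$
Taking $v=0$ gives estimates for a single solution.

For $h\in\mathbb R^3$ let $d_h(x)=e^{ih\cdot x}-1$. If $\varphi\in X$, then $d_h\varphi\in L^2$, even when $\varphi$ has infinite mass. These $L^2$ norms determine the weighted norms. By Tonelli's theorem and dominated convergence, respectively,
$$
\int_{\mathbb R^3}\|d_h\varphi\|_2^2\,\frac{dh}{|h|^{3+2s}}=c_s\|\varphi\|_{(s)}^2\quad(0<s<1),\qquad
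\lim_{\lambda\to0}\sum_{j=1}^3\frac{\|d_{\lambda e_j}\varphi\|_2^2}{\lambda^2}=\|\varphi\|_{(1)}^2. \tag{3.1}
$$

Given $r\in(2,6]$, define $\kappa,q,\rho$ by
$$
\frac1\kappa=\frac1p-\frac3{2r},\qquad\frac1q=\frac{3p}{4r},\qquad\frac1\rho=\frac12-\frac p{2r}.
$$
Since $3p<2r$, the pair $(q,\rho)$ is allowed in (2.3). The exponents are chosen so that
$$
\frac1{q'}=\frac p\kappa+\frac1q,\qquad\frac1{\rho'}=\frac pr+\frac1\rho. \tag{3.2}
$$
With $Z=L^{q,2}(I;L^\rho)$, put
$$
[u]_{r,I}=\|u\|_{L^{\kappa,\infty}(I;L^r)},\qquad
A_{h,I}(\varphi)=\|S(t)(d_h\varphi)\|_Z .
$$
By (2.3), $A_{h,I}(\varphi)\lesssim\|d_h\varphi\|_2$.

**Lemma 2.** *There is $\varepsilon_0=\varepsilon_0(p,r)\in(0,1)$ with the following property. Let $u,v$ be solutions on $I=[\tau,T]\subset(0,\infty)$ with $N:=[u]_{r,I}+[v]_{r,I}\le\varepsilon_0$. Then, for $t\in I$, $h\in\mathbb R^3$ and $0<s\le1$,*
$$
\|d_h(z(t)-z(\tau))\|_2\lesssim N^pA_{h,I}(z(\tau))+[w]_{r,I}\,A_{h,I}(g(\tau)), \tag{3.3}
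$$
$$
\|z(t)-z(\tau)\|_{(s)}\lesssim N^p\|z(\tau)\|_{(s)}+[w]_{r,I}\,\|g(\tau)\|_{(s)}. \tag{3.4}
$$

*Proof.* Fix $h$. The operator $G=S(t)e^{ih\cdot x}S(-t)$ is the Galilean boost
$$
Gu(t,x)=e^{ih\cdot x-it|h|^2/2}\,u(t,x-th).
$$
It preserves Lebesgue norms and commutes with $F$. Put $D=G-1$, so that $Du=S(t)(d_hf)$. By (2.2) and $|d_h|\le2(|h||x|)^{1-2/q}$,
$$
\|Du(t)\|_\rho\lesssim t^{-2/q}|h|^{1-2/q}\|f(t)\|_{(1)} .
$$
Thus $\|Du\|_Z$ is finite, and so is $\|Dv\|_Z$.

Let $H=D(F(u)-F(v))$, and let $F'$ be the real derivative of $F$. Since $G$ commutes with $F$,
$$
H=\int_0^1\big(F'(u+\theta Du)Du-F'(v+\theta Dv)Dv\big)\,d\theta .
$$
For $p\ge1$ we have $|F'(\zeta)|\lesssim|\zeta|^p$ and $|F'(\zeta)-F'(\zeta')|\lesssim(|\zeta|+|\zeta'|)^{p-1}|\zeta-\zeta'|$. Hence, with $V=|u|+|Gu|+|v|+|Gv|$,
$$
|H|\lesssim V^p|Dw|+V^{p-1}(|w|+|Gw|)\,|Dv| .
$$

Multiplying (1.1) by $d_h$ gives $d_h(z(t)-z(\tau))=-i\Gamma H(t)$. We apply (2.3) and then Hölder's inequality for Lorentz spaces [O] with the exponents (3.2). Since $N^{p-1}\le1$, we get
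$$
\|Dw-S(t)(d_hz(\tau))\|_Z+\sup_{t\in I}\|d_h(z(t)-z(\tau))\|_2
\lesssim N^p\|Dw\|_Z+[w]_{r,I}\|Dv\|_Z. \tag{3.5}
$$

For small $\varepsilon_0$ the first term on the right can be absorbed. Applied to the pair $(v,0)$, (3.5) gives $\|Dv\|_Z\lesssim A_{h,I}(g(\tau))$. Applied to $(u,v)$, it then gives
$$
\|Dw\|_Z\lesssim A_{h,I}(z(\tau))+[w]_{r,I}A_{h,I}(g(\tau)).
$$
Inserting these two bounds into (3.5) proves (3.3). Finally, (3.4) follows from (3.3), the bound $A_{h,I}(\varphi)\lesssim\|d_h\varphi\|_2$, and (3.1). ∎

## 4. Stability

We choose an exponent $r$, a norm $W(I)$ for solutions, and a seminorm $\Lambda_T$ that measures the free evolution on $(0,T)$.

In case (A), take $r=\frac{3p}{3p-2}\in(2,3]$, so that $\frac32-\frac3r=\frac1\kappa=\sigma$. Put
$$
\|u\|_{W(I)}=[u]_{r,I},\qquad
\Lambda_T(\varphi)=\|S(t)\varphi\|_{W((0,T))}+\Big(\int A_{h,(0,T)}(\varphi)^2\frac{dh}{|h|^{3+2\sigma}}\Big)^{1/2}.
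$$
Since $t^{-\sigma}\in L^{1/\sigma,\infty}(0,\infty)$, (2.2) gives, for any continuous $f$,
$$
\|S(t)f(t)\|_{W(I)}\lesssim\sup_I\|f\|_{(\sigma)}\qquad\text{in case (A)}. \tag{4.1}
$$

In case (B), take $r=p+2$, so that $\kappa=k$. Put
$$
W(I)=L^k(I;L^{p+2}),\qquad\Lambda_T(\varphi)=\|S(t)\varphi\|_{W((0,T))}.
$$

In both cases $[u]_{r,I}\lesssim\|u\|_{W(I)}$. By (2.2) or Lemma 1,
$$
\|S(t)f(t)\|_{W(I)}\le C(a)|I|^{1/\kappa}\sup_I\|f\|_X\qquad(I\subset[a,\infty),\ a>0). \tag{4.2}
$$
We also have
$$
\Lambda_T(\varphi)\lesssim\|\varphi\|_X,\qquad\lim_{T\downarrow0}\Lambda_T(\varphi)=0\qquad(\varphi\in X). \tag{4.3}
$$
The bound follows from (4.1), (2.3) and (3.1) in case (A), and from (2.5) in case (B). For the limit, $\|S(t)\varphi\|_{W((0,T))}$ is $O(T^{1/\kappa})$ for Schwartz $\varphi$, so it tends to zero for all $\varphi\in X$ by density. The integral in case (A) tends to zero by dominated convergence.

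**Lemma 3.** *There is $\varepsilon_1>0$ such that any solutions $u,v$ on $I=[\tau,T]\subset(0,\infty)$ with $\|u\|_{W(I)},\|v\|_{W(I)}\le\varepsilon_1$ satisfy*
$$
\sup_I\|z\|_X\lesssim\|z(\tau)\|_X+(1+\|g(\tau)\|_X)\|w\|_{W(I)}, \tag{4.4}
$$
$$
\|w\|_{W(I)}\lesssim\Lambda_T(z(\tau))+\Lambda_T(g(\tau))\|w\|_{W(I)}. \tag{4.5}
$$

*Proof.* Take $\varepsilon_1$ so small that Lemma 2 applies.

In case (A), (4.4) follows from (3.4) with $s=\sigma$ and $s=1$. By (4.1), (3.1) and (3.3),
$$
\|w-S(t)z(\tau)\|_{W(I)}\lesssim\sup_{t\in I}\|z(t)-z(\tau)\|_{(\sigma)}
\lesssim\Lambda_T(z(\tau))+\Lambda_T(g(\tau))\|w\|_{W(I)}.
$$
This gives (4.5).

In case (B), (2.4) and $|F(u)-F(v)|\lesssim(|u|+|v|)^p|w|$ give
$$
\|w-S(t)z(\tau)\|_{W(I)}+\sup_{t\in I}\|z(t)-z(\tau)\|_{\dot H^{-\sigma}}\lesssim\varepsilon_1^p\|w\|_{W(I)}. \tag{4.6}
$$
For small $\varepsilon_1$ this yields $\|w\|_{W(I)}\le2\Lambda_T(z(\tau))$, hence (4.5). Combining (4.6) with (3.4) for $s=1$ yields (4.4). ∎

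**Proposition 4.**

(i) *For each $u_0\in X$ there are $T>0$ and a neighbourhood $B$ of $u_0$ such that any two solutions on $[0,T]$ with data in $B$ satisfy*
$$
\sup_{[0,T]}\|z\|_X\le C(u_0)\|z(0)\|_X .
$$

(ii) *If $\|f\|_X,\|g\|_X\le M$ on $[a,b]\subset(0,\infty)$, then*
$$
\sup_{[a,b]}\|z\|_X\le C(a,b,M)\|z(a)\|_X .
$$

*Proof.* (i) Let $\varepsilon>0$ be small, depending only on $p$. By (4.3), there is $T>0$ such that
$$
B=\{\varphi\in X:\ \Lambda_T(\varphi)<\varepsilon,\ \|\varphi-u_0\|_X<1\}
$$
is an open neighbourhood of $u_0$. Suppose $f(0),g(0)\in B$. By continuity, $f(\tau),g(\tau)\in B$ for all small $\tau>0$. Fix such a $\tau$.

By (4.2), the function $t\mapsto\|u\|_{W([\tau,t])}$ is continuous and vanishes at $t=\tau$. Whenever it is at most $\varepsilon_1$, estimate (4.5) for the pair $(u,0)$ shows that it is at most $C\varepsilon\le\varepsilon_1/2$. Hence
$$
\|u\|_{W([\tau,T])}\le\varepsilon_1, \tag{4.7}
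$$
and the same holds for $v$.

Now apply Lemma 3 to $(u,v)$. Since $\Lambda_T(g(\tau))<\varepsilon$, the last term of (4.5) can be absorbed, giving $\|w\|_{W([\tau,T])}\lesssim\|z(\tau)\|_X$. Then (4.4) gives
$$
\sup_{[\tau,T]}\|z\|_X\lesssim(2+\|u_0\|_X)\|z(\tau)\|_X .
$$
Let $\tau\downarrow0$.

(ii) Split $[a,b]$ into intervals of length at most $\ell=\ell(a,M)$. If $\ell$ is small, (4.2) shows that Lemma 3 applies on each of them and that the last term of (4.4) can be absorbed. Iterate over these intervals. ∎

## 5. Uniform scattering for classical solutions

**Proposition 5.** *There is $\eta=\eta(p)>0$ with the following property. Let $u$ be a classical solution with datum in $\Sigma\cap X$, and suppose $\|f(T)\|_X\le M$ for some $T>0$. Then*
$$
\|f(t)-f(\tau)\|_X\le K\tau^{-\eta}\qquad(t\ge\tau\ge T), \tag{5.1}
$$
*where $K$ depends only on $p$, $T$ and $M$.*

*Proof.* We write $K$ for any constant depending only on $p,T,M$. By Lemma 1, $E(T)\le K$. Hence (2.6) gives, for $t\ge T$,
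$$
\|u(t)\|_{p+2}\le Kt^{-\delta},\qquad\|f(t)\|_{(1)}\le Kt^{\alpha/2},\qquad
\int_T^\infty t^{-\alpha}\|f(t)\|_{(1)}^2\,\frac{dt}t\le K. \tag{5.2}
$$

We use Lemma 2 with $r=6$ and $v=0$. Put $\beta=1-\frac1\kappa=\frac54-\frac1p>0$. By (2.2), $\|u(t)\|_6\lesssim t^{-\beta}\,t^{-1/\kappa}\|f(t)\|_{(1)}$. Therefore
$$
[u]_{6,[\tau,t]}\lesssim\tau^{-\beta}\sup_{[\tau,t]}\|f\|_{(1)}. \tag{5.3}
$$
Note also that
$$
\beta-\frac\alpha2=\frac{(p-1)(3p+4)}{4p}\ge0 .
$$

*Step 1: $\|f(t)\|_{(1)}\le K$ for all $t\ge T$.* Let $\varepsilon=\varepsilon(p)>0$ be small. Choose $T_1=T_1(p,T,M)$ so that $\varepsilon^2\log\frac{T_1}{T+1}$ exceeds the last bound in (5.2). Then there is a time $\tau_0\in[T+1,T_1]$ with
$$
\|f(\tau_0)\|_{(1)}\le\varepsilon\tau_0^{\alpha/2}\le\varepsilon\tau_0^\beta .
$$

Suppose that $\|f\|_{(1)}\le2\varepsilon\tau_0^\beta$ on $[\tau_0,t]$. Then $[u]_{6,[\tau_0,t]}\lesssim\varepsilon$ by (5.3). So (3.4) improves the bound to
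$$
\|f\|_{(1)}\le(1+C\varepsilon^p)\,\varepsilon\tau_0^\beta\le\tfrac32\varepsilon\tau_0^\beta\qquad\text{on }[\tau_0,t].
$$
By continuity, $\|f\|_{(1)}\le2\varepsilon T_1^\beta$ on $[\tau_0,\infty)$. On $[T,\tau_0]$ use the second bound in (5.2).

*Step 2: the weighted norms.* Let $s\in\{\sigma,1\}$ in case (A), and $s=1$ in case (B). By Step 1 and (2.2), $\|u(t)\|_6\le K/t$. We can therefore split $[T,\infty)$ into finitely many intervals, depending only on $p,T,M$, on each of which $[u]_{6,I}\le\varepsilon_0$.

Iterating (3.4) over these intervals gives $\|f(t)\|_{(s)}\le K$ for $t\ge T$. If $\tau$ lies in the last, unbounded, interval, then (3.4) and (5.3) give
$$
\|f(t)-f(\tau)\|_{(s)}\le K\tau^{-p\beta}\qquad(t\ge\tau).
$$
For the remaining $\tau$, the same inequality follows from boundedness after increasing $K$. This settles case (A).

*Step 3: the Sobolev norm in case (B).* Here $p>1$, so $\delta-\frac1k=\frac{\delta-\sigma}2>0$ by (2.1). By (2.4) and the first bound in (5.2),
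$$
\|f(t)-f(\tau)\|_{\dot H^{-\sigma}}\lesssim\|u\|_{L^k([\tau,t];L^{p+2})}^{p+1}\le K\tau^{-(p+1)(\delta-\sigma)/2}. \qquad ∎
$$

## 6. Proof of the Theorem

*Uniqueness.* Two solutions with the same datum agree on some interval $[0,T]$ by Proposition 4(i). They then agree on every $[T,b]$ by Proposition 4(ii).

*Existence.* Choose Schwartz functions $\varphi_n\to u_0$ in $X$. Let $u_n$ be the classical solutions with these data, and let $f_n$ be their profiles.

By Proposition 4(i), $(f_n)$ is Cauchy in $C([0,T];X)$ for some $T>0$. In particular, $\|f_n(T)\|_X$ is bounded. Hence (5.1) holds for all $f_n$ with one constant $K$. Taking $\tau=T$ there shows that the $f_n$ are uniformly bounded in $X$ on $[T,\infty)$. By Proposition 4(ii), $(f_n)$ is Cauchy in $C([T,b];X)$ for every $b>T$.

Let $f\in C([0,\infty);X)$ be the limit, and put $u=S(t)f(t)$. By (2.2), $u_n\to u$ in $L^6$, and so $F(u_n)\to F(u)$ in $L^{6/(p+1)}$, locally uniformly in $t>0$. Thus (1.1) passes to the limit, and $u$ is a solution with $u(0)=u_0$.

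*Scattering.* Estimate (5.1) also passes to the limit. Hence $f(t)$ converges in $X$ to some $u_+$ as $t\to\infty$, and $\|f(\tau)-u_+\|_X\le K\tau^{-\eta}$ for $\tau\ge T$.

*The last assertion.* In case (B), $u\in L^k_{\rm loc}L^{p+2}$ by (4.2) and by (4.7) with $\tau\downarrow0$. So Duhamel's formula holds from $\tau=0$. Estimate (4.6) uses only (2.4), which needs neither symmetry nor weights. Applied on consecutive short intervals starting at $0$, it shows that any solution of Duhamel's equation in $L^k_{\rm loc}L^{p+2}$ with datum $u_0$ equals $u$. ∎
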